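\documentclass[preprint,aps,prd,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\kt}{\tilde\kappa}

\begin{document}

\title{\Large THE CASIMIR FORCE IN A LORENTZ VIOLATING VACUUM OF ARBITRARY ORIENTATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Casimir problem for two parallel perfect conductors in the minimal Standard-Model Extension, including the mixing of polarizations at the plates. The solution holds for every CPT-even tensor of positive energy and every spatial CPT-odd vector. We give the complete expansion through second order in these coefficients. For a CPT-odd vector at an arbitrary angle $\alpha$ to the normal we obtain the integrand of the exact energy in closed form. For every $\alpha\neq0$ the force at large separation $D$ is attractive and falls off as $D^{-7/2}$, more slowly than in ordinary electrodynamics. The known repulsion at $\alpha=0$ is therefore cut off by any tilt, and a small tilt produces a stable equilibrium separation. For a massless fermion we show that an axial vector parallel to the plates does affect the Casimir energy, and multiplies it by $24/7$ at large separation.
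\end{abstract}
\maketitle

\section{Introduction}

Several approaches to quantum gravity allow small departures from Lorentz invariance. Their low-energy effects are described by the Standard-Model Extension (SME) \cite{CK}. Its minimal photon sector contains a CPT-even tensor $k_F$ with nineteen components \cite{KM} and a CPT-odd vector $k_{AF}$ \cite{CFJ}. Both are tightly bounded in vacuum \cite{tables}. The same Lagrangian, with much larger coefficients, serves as an idealized model of anisotropic media and Weyl semimetals.

The Casimir force \cite{Casimir} depends on the whole spectrum of vacuum modes and so responds to these coefficients. Frank and Turan \cite{FT} estimated the effect by replacing the photon with two scalar fields. They obtained a multiplicative correction from $k_F$ and a term $k_{AF}^2/48D^2$ independent of orientation, together with a similar term for a fermion. The scalar replacement leaves out the fact that, in a birefringent vacuum, a mirror converts one eigenpolarization into the other.

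Later work has treated the vector field in special backgrounds. Kharlanov and Zhukovsky \cite{KZ} found the leading correction for timelike $k_{AF}$, and the local stress was studied perturbatively in Ref.~\cite{ME}. Fukushima, Imaki and Qiu \cite{FIQ} solved the case of $k_{AF}$ normal to the plates and found repulsion at large distance (see also Refs.~\cite{JW,Canfora}). For the same orientation, Ema {\it et al.} \cite{Ema} found a stable zero of the force between coated plates. Ghatak \cite{Ghatak} recently considered an oblique vector in an approximation that neglects polarization mixing, and left the full treatment open. In the CPT-even sector, exact results exist for particular backgrounds with two light cones \cite{RS,Esc1}, and the first-order effect of the parity-even nonbirefringent coefficients is known \cite{Esc2}. For fermions, Ref.~\cite{MCB} concludes that the components of the axial vector parallel to the plates have no effect.

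Here we remove the restrictions on orientation and on the form of $k_F$. The main results are the second-order energy, Eqs.~(\ref{Lambda}) and (\ref{second}), the closed form (\ref{closed}), the large-distance law (\ref{large}) with its consequence for the sign of the force, and the fermion energies (\ref{fsmall}) and (\ref{flarge}).

Section II fixes the model and the notation. Section III treats the photon, first in general and then for the CPT-even and CPT-odd cases. Section IV treats the fermion, and Section V summarizes the results and their limitations.

\section{The Lorentz Violating Model}

We set $\hbar=c=1$. The photon Lagrangian is
\begin{equation}
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14(k_F)_{\kappa\lambda\mu\nu}F^{\kappa\lambda}F^{\mu\nu}
+\tfrac12(k_{AF})^\kappa\epsilon_{\kappa\lambda\mu\nu}A^\lambda F^{\mu\nu}.
\end{equation}
We take $k_{AF}^0=0$. Up to a total derivative, and in the notation of Ref.~\cite{KM},
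\begin{equation}
{\cal L}=\tfrac12\vec E\cdot\varepsilon\vec E-\tfrac12\vec B\cdot\nu\vec B+\vec E\cdot(\kappa_{DB}+\theta)\vec B,
\qquad \theta=\vec v\cdot\vec x .
\end{equation}
Here $\varepsilon=1+\kappa_{DE}$, $\nu=1+\kappa_{HB}$, and $\tr\kappa_{DB}=\tr(\kappa_{DE}+\kappa_{HB})=0$. The vector $\vec v$ equals $2\vec k_{AF}$ up to a sign that will not matter. We assume that $\varepsilon,\nu\ge c_0>0$, so that the energy $\frac12\int(\vec E\cdot\varepsilon\vec E+\vec B\cdot\nu\vec B)$ is positive. The coefficients need not be small.

The plates are perfectly conducting sheets at $z=0$ and $z=D$, with the same vacuum on both sides. We write $U(D)$ for the energy per unit area relative to infinite separation. The force per unit area is $f=-\partial U/\partial D$, and $f<0$ means attraction. The components of $\vec v$ along and normal to the plates have magnitudes $v_t=v\sin\alpha$ and $|v_z|=v\cos\alpha$, with $0\le\alpha\le\pi/2$.

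In Euclidean time $\tau$ we put $\vec E=i\vec e$ and regard $(\tau,x,y)$ as a three-dimensional space. Its vectors are printed in boldface, so that ${\bf A}=(A_\tau,A_x,A_y)$ and ${\bf v}_t=(0,v_x,v_y)$. The field strength consists of
\begin{equation}
{\bf n}=\partial_z{\bf A}-\nabla A_z=(e_z,B_y,-B_x),\qquad
{\bf h}=\nabla\times{\bf A}=(B_z,e_y,-e_x).
\end{equation}
The boundary condition is ${\bf h}=0$. The Euclidean Lagrangian is
\begin{align}
{\cal L}_E&=\tfrac12\vec e\cdot\varepsilon\vec e+\tfrac12\vec B\cdot\nu\vec B-i\vec e\cdot(\kappa_{DB}+\theta)\vec B\nonumber\\
&=\tfrac12{\bf n}\cdot N{\bf n}+{\bf n}\cdot C{\bf h}+\tfrac12{\bf h}\cdot M{\bf h}-i\theta\,{\bf n}\cdot{\bf h}.
\label{LE}
\end{align}
The second line defines the complex $3\times3$ matrices $N=N^T$, $M=M^T$ and $C$. We decompose them as
\begin{equation}
N=1+\cE+\cS,\qquad M=1+\cE-\cS,\qquad C=\cB+\cA .
\end{equation}
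The matrices $\cE$ and $\cB$ are symmetric and traceless, and contain the ten birefringent coefficients. The symmetric $\cS$ and the antisymmetric $\cA$ contain the other nine.

\section{The photon field}

\subsection{Green's Function Method}

\subsubsection{The Exact Energy}

Consider a mode $e^{i({\bf p}\cdot{\bf x}+qz)}$ with ${\bf p}=(\xi,k_x,k_y)$ and $p=|{\bf p}|>0$. The subscripts $\parallel$ and $\perp$ denote components along ${\bf p}$ and in the plane orthogonal to it. On that plane $J=\hat{\bf p}\times$ is a rotation by $90^\circ$. In the gauge ${\bf p}\cdot{\bf A}=0$ the field ${\bf A}$ is a two-component vector $a$, and
\begin{equation}
{\bf h}=ipJa,\qquad n_\perp=iqa,\qquad n_\parallel=-ipA_z .
\end{equation}
The boundary condition becomes $a=0$, and $A_z$ is unconstrained.

After integration by parts the last term of Eq.~(\ref{LE}) is
\begin{equation}
\tfrac i2v_z\,{\bf A}\cdot{\bf h}-\tfrac i2{\bf v}_t\cdot(\partial_z{\bf A}\times{\bf A})-iA_z\,{\bf v}_t\cdot{\bf h}.
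\end{equation}
Define
\begin{equation}
u={\bf v}_t\cdot\hat{\bf p},\qquad w=J^T({\bf v}_t)_\perp,\qquad c=(C^T)_{\perp\parallel},\qquad g=qN_{\perp\parallel}+pJ^Tc .
\end{equation}
The quadratic form of the action is then
\begin{gather}
a^\dagger L_0a+N_\parallel|n_\parallel|^2+in_\parallel^*(g-w)^Ta-ia^\dagger(g+w)n_\parallel,\label{form}\\
L_0=q^2N_\perp+qp\,(C_\perp J+J^TC_\perp^T)+p^2J^TM_\perp J+(uq-v_zp)J.\nonumber
\end{gather}
Integrating out $n_\parallel$ leaves the $2\times2$ kernel
\begin{equation}
L(q)=L_0-\frac{(g+w)(g-w)^T}{N_\parallel}\equiv Pq^2+Qq+R .
\label{L}
\end{equation}
By the first line of Eq.~(\ref{LE}), the real part of the form (\ref{form}) is at least $c_0(|{\bf n}|^2+|{\bf h}|^2)$. In particular ${\rm Re}\,N_\parallel\ge c_0$. Since $a^\dagger La$ is the value of the form at $n_\parallel=-i(g-w)^Ta/N_\parallel$,
\begin{equation}
{\rm Re}\;a^\dagger L(q)a\ge c_0(p^2+q^2)|a|^2\qquad\text{for real }q .
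\label{pos}
\end{equation}

The reduced Green's function
\begin{equation}
G(z)=\int\frac{dq}{2\pi}\,e^{iqz}L(q)^{-1}
\end{equation}
therefore exists. The matrices $P$ and $G(0)$ have positive Hermitian parts and are invertible. Following Ref.~\cite{BRW}, we impose $a(0)=a(D)=0$ by inserting delta functions in the Gaussian functional integral. Dividing by the result at infinite separation gives
\begin{equation}
U=\frac12\int\frac{d^3p}{(2\pi)^3}\ln|\Delta|,\qquad
\Delta=\frac{1}{[\det G(0)]^2}\det\begin{pmatrix}G(0)&G(-D)\\G(D)&G(0)\end{pmatrix}.
\label{U}
\end{equation}
The block matrix also has positive Hermitian part, so $\Delta\ne0$. The phase of $\Delta$ cancels in the integral because $\tau\to-\tau$ conjugates the action.

By Eq.~(\ref{pos}) the quartic $\det L(q)$ has no real zero. This remains true when the coefficients are scaled continuously to zero, so two zeros lie in each half plane. The solutions of $L(-i\partial_z)a=0$ that decay as $z\to+\infty$ thus form a two-dimensional space, invariant under translations. For $z>0$ it is spanned by the columns of $G(z)$. The same argument applies for $z<0$. Hence $G(\pm z)=e^{-K_\pm z}G(0)$ for $z\ge0$, where $K_\pm$ are the unique solutions of
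\begin{equation}
PK_\pm^2\mp iQK_\pm=R
\label{K}
\end{equation}
whose eigenvalues have positive real parts. This is the standard spectral factorization of a matrix polynomial \cite{GLR}. We obtain, for every background of Section II,
\begin{equation}
\Delta=\det\left(1-e^{-K_+D}e^{-K_-D}\right).
\label{Delta}
\end{equation}
In general $K_+$ and $K_-$ do not commute, which expresses the mixing of polarizations.

\subsubsection{Weak Backgrounds}

We now expand in $k_F$ and $v/p$. Put
\begin{equation}
\tilde Q=P^{-1}Q,\qquad H=P^{-1}R-\tfrac14\tilde Q^2,\qquad K_\pm=\Omega_\pm\pm\tfrac i2\tilde Q .
\end{equation}
Equation (\ref{K}) becomes $\Omega_\pm^2=H\mp\frac i2[\Omega_\pm,\tilde Q]$. Both $\tilde Q$ and $\Omega_\pm-p$ are of first order. Through second order, then, $\Omega_\pm$ differs from $\sqrt H$ only by a commutator, which is traceless and of second order. By the Baker--Campbell--Hausdorff formula, the logarithm of $e^{-K_+D}e^{-K_-D}$ differs from $-2D\sqrt H$ by terms of the same kind. The zeroth-order matrices are multiples of the identity, so such terms first affect the determinant at third order. Through second order, therefore,
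\begin{equation}
\ln\Delta=\tr\phi(H),\qquad \phi(y)=\ln\left(1-e^{-2D\sqrt y}\right).
\label{weak}
\end{equation}

\subsection{Case I: $k_{AF}=0$}

Here $K_\pm$ are homogeneous of degree one in ${\bf p}$. To all orders in $k_F$,
\begin{equation}
U=-\Lambda\frac{\pi^2}{720D^3},\qquad f=-\Lambda\frac{\pi^2}{240D^4},
\end{equation}
with $\Lambda$ independent of $D$. If $\kappa_{DB}=0$, the block matrix in Eq.~(\ref{U}) is Hermitian and positive. Fischer's determinant inequality then gives $0<\Delta<1$, so the force is attractive however large the anisotropy.

To expand $\Lambda$ for general $k_F$, let $\ell=\ln(H/p^2)$. The radial integral of Eq.~(\ref{weak}) gives
\begin{equation}
\Lambda\simeq\left\langle\tfrac12\tr e^{-3\ell/2}\right\rangle
\simeq1-\tfrac34\langle\tr\ell\rangle+\tfrac9{16}\langle\tr\ell^2\rangle .
\end{equation}
Brackets denote the average over $\hat{\bf p}$, and $\simeq$ means equality through second order. Write $X_0$ for the traceless part of the block $X_\perp$ of a symmetric matrix $X$. From Eq.~(\ref{L}),
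\begin{equation}
P\simeq N_\perp-N_{\perp\parallel}N_{\perp\parallel}^T,\qquad R\simeq p^2J^T(M_\perp-cc^T)J .
\end{equation}
At first order $Q=2p(\cB_0+\cA_\perp)J$. Using $J^TX_\perp J=\tr X_\perp-X_\perp$, we also have $\ell=-\tr\cS_\perp-2\cE_0$ at first order. It follows that
\begin{align}
\tr\ell&\simeq-2\tr\cS_\perp+2\tr(\cE_\perp\cS_\perp)+N_{\perp\parallel}\cdot N_{\perp\parallel}-c\cdot c-\tr\cB_0^2-\tr\cA_\perp^T\cA_\perp,\nonumber\\
\tr\ell^2&\simeq2(\tr\cS_\perp)^2+4\tr\cE_0^2 .
\end{align}
For symmetric traceless $X$ and $Y$ the angular averages are
\begin{equation}
\langle X_\parallel Y_\parallel\rangle=\tfrac2{15}\tr XY,\quad
\langle X_{\perp\parallel}\cdot Y_{\perp\parallel}\rangle=\tfrac15\tr XY,\quad
\langle\tr X_0Y_0\rangle=\tfrac25\tr XY .
\end{equation}
Also $\langle\cA_{\perp\parallel}\cdot\cA_{\perp\parallel}\rangle=\langle\tr\cA_\perp^T\cA_\perp\rangle=\frac13\tr\cA^T\cA$, and the terms mixing $\cA$ with $\cB$ average to zero. With $\tilde\cS$ the traceless part of $\cS$,
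\begin{align}
\langle\tr\ell\rangle&\simeq-\tfrac43\tr\cS+\tfrac{14}{15}\tr\cE\cS+\tfrac15\tr(\cE+\tilde\cS)^2-\tfrac35\tr\cB^2-\tfrac23\tr\cA^T\cA,\nonumber\\
\langle\tr\ell^2\rangle&\simeq\tfrac89(\tr\cS)^2+\tfrac4{15}\tr\tilde\cS^2+\tfrac85\tr\cE^2 .
\end{align}
The terms in $\tr\tilde\cS^2$ cancel, and for all nineteen coefficients we find
\begin{equation}
\Lambda=1+\tr\cS+\tfrac12(\tr\cS)^2+\tfrac12\tr\cA^T\cA-\tr\cE\cS+\tfrac34\tr\cE^2+\tfrac9{20}\tr\cB^2+O(k_F^3).
\label{Lambda}
\end{equation}

To express this in the usual coefficients \cite{KM}, let $\kt_{e+}=\frac12(\kappa_{DE}+\kappa_{HB})$ and $\hat\kappa=\frac12(\kappa_{DE}-\kappa_{HB})=\kt_{e-}+\kt_{\rm tr}$. Let $\kt_{o-}$ and $\kt_{o+}$ be the symmetric and antisymmetric parts of $\kappa_{DB}$. Comparing the two lines of Eq.~(\ref{LE}), with $i,j$ summed over $x,y$, gives
\begin{align}
\tr\cS&=2\kt_{e-}^{zz}-\kt_{\rm tr},\nonumber\\
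\tr\cA^T\cA&=2\kt_{e-}^{zi}\kt_{e-}^{zi}-2(\kt_{o+}^{xy})^2,\nonumber\\
\tr\cE\cS&=\kt_{e+}^{zz}\hat\kappa^{zz}-\kt_{e+}^{ij}\hat\kappa^{ij}-2\kt_{o-}^{zi}\kt_{o+}^{zi},\\
\tr\cE^2&=(\kt_{e+}^{zz})^2+\kt_{e+}^{ij}\kt_{e+}^{ij}-2\kt_{o-}^{zi}\kt_{o-}^{zi},\nonumber\\
\tr\cB^2&=2\kt_{e+}^{zi}\kt_{e+}^{zi}-(\kt_{o-}^{zz})^2-\kt_{o-}^{ij}\kt_{o-}^{ij}.\nonumber
\end{align}
No birefringent coefficient contributes at first order. The term $2\kt_{e-}^{zz}$ agrees with the ideal-mirror result of Ref.~\cite{Esc2}.

As a check at second order, take $\varepsilon={\rm diag}(\varepsilon_t,\varepsilon_t,\varepsilon_z)$, $\nu={\rm diag}(\nu_t,\nu_t,\nu_z)$ and $\kappa_{DB}=0$. The polarizations then decouple, as in Ref.~\cite{RS}. Rescaling the momenta gives $\Lambda=\frac12\sqrt{\nu_t/\varepsilon_t}\,(\varepsilon_z/\varepsilon_t+\nu_t/\nu_z)$, whose expansion agrees with Eq.~(\ref{Lambda}).

\subsection{Case II: $k_{AF}\ne0$}

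\subsubsection{Small Separations}

Inverting all four coordinates exchanges the plates, preserves $k_F$ and reverses $\vec v$. The angular average of $\ln|\Delta|$ is therefore even in $\vec v$, and there is no term proportional to $k_Fv$. For the term in $v^2$ we may set $k_F=0$, so that
\begin{equation}
P=1,\qquad Q=uJ,\qquad H=p^2+\tfrac14u^2+ww^T-v_zpJ .
\label{H}
\end{equation}
Let $m^2=w\cdot w=v_t^2-u^2$. The second-order part of Eq.~(\ref{weak}) is
\begin{equation}
\left(m^2+\tfrac12u^2\right)\phi'(p^2)-v_z^2p^2\phi''(p^2).
\end{equation}
We have $\langle m^2+\frac12u^2\rangle=\frac56v_t^2$ and
\begin{equation}
\int\frac{d^3p}{(2\pi)^3}\,\phi'=\frac1{48D},\qquad \int\frac{d^3p}{(2\pi)^3}\,p^2\phi''=-\frac1{32D}.
\end{equation}

The expansion fails for $p\lesssim v$, so the remainder needs an estimate. Set $D=1$, keep $k_F$ small, and let $c_1,c_2,c_3$ be positive constants with $c_1$ large.

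For $p>c_1v$ the matrices $K_\pm/p$ are close to the identity and analytic in $(k_F,\vec v/p)$ on a fixed neighborhood of zero. There $\ln\Delta-2\phi(p^2)=O(e^{-p})$. By Cauchy's estimate, the even part of the Taylor remainder is $O(k_F^3+k_Fv^2/p^2+v^4/p^4)\,e^{-p}$. Its integral is $O(k_F^3+k_Fv^2+v^3)$.

For $p<c_1v$ we use Eq.~(\ref{pos}) and $\|L\|=O(q^2+p^2+v^2)$. They show that $(p^2+q^2)L^{-1}$ has norm at most $c_2$ and Hermitian part at least $c_3(p/v)^4$. Multiply each matrix in Eq.~(\ref{U}) on both sides by the inverse square root of its Maxwell value. Its singular values then lie between the same two bounds. Hence $\ln|\Delta|-2\phi=O(1+|\ln(v/p)|)$. This region contributes $O(v^3)$, as does the integral of the Taylor terms over it.

Combining these results,
\begin{equation}
U=-\Lambda\frac{\pi^2}{720D^3}+\frac{5v_t^2+9v_z^2}{576D}+\frac{O(\lambda^3)}{D^3},\qquad \lambda=\|k_F\|+vD,
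\label{second}
\end{equation}
with $\Lambda$ given by Eq.~(\ref{Lambda}). The second term corresponds to the force
\begin{equation}
\delta f=\frac{(9-4\sin^2\alpha)\,|\vec k_{AF}|^2}{144D^2}.
\end{equation}
At no angle does the coefficient equal the scalar-field value $1/48$ \cite{FT}. At $\alpha=0$ it agrees with Ref.~\cite{FIQ}. The formal continuation $v_z=0$, $v_t^2\to-4(k_{AF}^0)^2$ gives $-5(k_{AF}^0)^2/144D^2$, the result of Ref.~\cite{KZ}. The torque per unit area at this order is $v^2\sin2\alpha/144D$. This is two thirds of the value obtained without polarization mixing \cite{Ghatak}.

\subsubsection{The Closed Form}

For the rest of this section $k_F=0$ and $v$ is arbitrary. We first suppose that $u$, $m$ and $v_z$ are nonzero. The other cases follow by continuity of $\Delta$. From Eq.~(\ref{L}),
\begin{equation}
\det L=(q^2+p^2)(q^2+p^2+m^2)+(uq-v_zp)^2 .
\end{equation}
This quartic is real and has no cubic term. Its zeros are therefore $s\pm i\kappa_1$ and $-s\pm i\kappa_2$, with $\kappa_{1,2}>0$. Put
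\begin{equation}
\Sigma=\kappa_1+\kappa_2,\qquad\delta=|\kappa_1-\kappa_2|,\qquad\sigma=2|s| .
\end{equation}
For a quartic $q^4+a_2q^2+a_1q+a_0$ with zeros $q_i$, the numbers $-(q_i+q_j)^2$ are the roots of the resolvent cubic $x[(x-a_2)^2-4a_0]+a_1^2$. Thus $\Sigma^2$, $\delta^2$ and $-\sigma^2$ are the roots of
\begin{equation}
x(x-v_t^2)^2-4p^2(x-u^2)(x+v_z^2)=0 .
\label{cubic}
\end{equation}
At $x=-v_z^2,\,0,\,u^2,\,v_t^2$ the left side has the signs $-,+,+,-$. Therefore
\begin{equation}
0<\sigma<|v_z|,\qquad |u|<\delta<v_t<\Sigma .
\label{order}
\end{equation}

The eigenvalues of $K_\pm$ are $\kappa_1\mp is$ and $\kappa_2\pm is$. Let $\Pi^\pm_1$ and $\Pi_2^\pm=1-\Pi_1^\pm$ be their spectral projections, and let $\eta=\tr\Pi_1^+\Pi_1^-$. Then $\tr\Pi_2^+\Pi_2^-=\eta$, and both mixed traces equal $1-\eta$. Expanding Eq.~(\ref{Delta}) gives
\begin{equation}
\tfrac12e^{\Sigma D}\Delta=\cosh\Sigma D-\eta\cosh\delta D-(1-\eta)\cos\sigma D .
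\label{cosh}
\end{equation}

We determine $\eta$ from the behavior at small $D$. The matrix
\begin{equation}
\Phi(z)=(e^{K_-z}-e^{-K_+z})(K_++K_-)^{-1}
\end{equation}
solves $L(-i\partial_z)\Phi=0$ with $\Phi(0)=0$ and $\Phi'(0)=1$. The inverse exists because the jump of $G'$ at the origin gives $(K_++K_-)G(0)=1$. Since $\tr K_-=\Sigma$, the determinant of $\Phi(D)$ is a constant times $e^{\Sigma D}\Delta$.

Now $L=(q+\frac12uJ)^2+H$. Hence $\Psi=e^{iuJz/2}\Phi$ has the same determinant as $\Phi$ and obeys $\Psi''=e^{iuJz/2}He^{-iuJz/2}\Psi$. Its Taylor series gives
\begin{equation}
\det\Phi(D)=D^2\left[1+\tfrac16D^2\tr H+O(D^3)\right].
\end{equation}
Comparing with the $D^2$ and $D^4$ terms of Eq.~(\ref{cosh}),
\begin{equation}
\Sigma^4-\eta\delta^4-(1-\eta)\sigma^4=2\tr H\left[\Sigma^2-\eta\delta^2+(1-\eta)\sigma^2\right].
\end{equation}
The roots of the cubic sum to $4p^2+2v_t^2$, so Eq.~(\ref{H}) gives $2\tr H=\Sigma^2+\delta^2-\sigma^2-u^2$. Solving the linear equation for $\eta$, we arrive at
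\begin{align}
\Delta&=\eta\left(1-e^{-(\Sigma-\delta)D}\right)\left(1-e^{-(\Sigma+\delta)D}\right)
+(1-\eta)\left|1-e^{-(\Sigma+i\sigma)D}\right|^2,\nonumber\\
\eta&=\frac{(\delta^2-u^2)(\Sigma^2+\sigma^2)}{(\Sigma^2-u^2)(\delta^2+\sigma^2)},\qquad
1-\eta=\frac{(\Sigma^2-\delta^2)(u^2+\sigma^2)}{(\Sigma^2-u^2)(\delta^2+\sigma^2)} .
\label{closed}
\end{align}
Equations (\ref{U}), (\ref{cubic}) and (\ref{closed}) give the exact energy for any magnitude and direction of $\vec k_{AF}$.

By Eq.~(\ref{order}), $0\le\eta\le1$. The logarithmic derivative of a convex combination of positive functions lies between those of its terms, so
\begin{equation}
|\partial_D\ln\Delta|\le\frac{2(\Sigma-\delta)}{e^{(\Sigma-\delta)D}-1}+\frac{2|v_z|}{e^{\Sigma D}-1}.
\label{bound}
\end{equation}
Take ${\bf v}_t$ along $x$ and let $r^2=\xi^2+k_y^2$, so that $pm=v_tr$. By Eq.~(\ref{cubic}), $d=\Sigma^2-v_t^2$ satisfies $d^2\ge4p^2(d+m^2)$. Hence
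\begin{equation}
\Sigma^2\ge v_t^2+\max(4p^2,2v_tr),\qquad
\Sigma-\delta\ge\sqrt{v_t^2+2k_x^2+v_tr}-v_t .
\label{lower}
\end{equation}
These bounds allow us to differentiate Eq.~(\ref{U}) under the integral. They also show that $f$ is continuous in $D$ and $\vec v$, including at $v_t=0$.

\subsubsection{Large Separations}

Fix $v>0$ and $\alpha>0$, and set
\begin{equation}
k_x^2=\frac{v_t^2X}{vD},\qquad r=\frac YD,\qquad Z=\sqrt{X^2+Y^2},\qquad x=v_t^2+\frac{2v\beta}{D}.
\end{equation}
As $D\to\infty$ at fixed $X,Y>0$, the cubic reduces to $\beta^2=2X\beta+Y^2$. Its roots $\beta=X\pm Z$ give $\Sigma^2$ and $\delta^2$. At any root of the cubic, $x-u^2=x(x-v_t^2)^2/[4p^2(x+v_z^2)]$. It follows that
\begin{equation}
(\Sigma-\delta)D\to\frac{2Z}{\sin\alpha},\qquad
\eta\to\eta_\infty=\left(\frac{Z-X}{Z+X}\right)^2 .
\end{equation}
All other exponentials in Eq.~(\ref{closed}) are at most $e^{-v_tD}$. The derivative at fixed ${\bf p}$ therefore has the limit
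\begin{equation}
D\,\partial_D\ln\Delta\to\frac{2Z}{\sin\alpha}\sum_{n=1}^\infty\eta_\infty^n\,e^{-2nZ/\sin\alpha}.
\end{equation}

This limit may be taken under the integral. By Eq.~(\ref{lower}), the second term in Eq.~(\ref{bound}) has an exponentially small integral. The lower bound on $(\Sigma-\delta)D$ increases with $D$ at fixed $X$ and $Y$. For $D\ge1/v_t$ it is at least $\sqrt{1+2X\sin\alpha+Y}-1$. Thus $D$ times the first term has an integrable majorant independent of $D$.

Writing $X=Zy^2$ with $0<y<1$, and counting both signs of $k_x$,
\begin{equation}
d^3p=2\pi\,\frac{v^{1/2}\sin\alpha}{D^{5/2}}\,\frac{Y\,dX\,dY}{\sqrt X}
=4\pi\,\frac{v^{1/2}\sin\alpha}{D^{5/2}}\,Z^{3/2}dZ\,dy .
\end{equation}
The $Z$ integral equals $\Gamma(\frac72)(\frac12\sin\alpha)^{5/2}\,{\rm Li}_{7/2}(\eta_\infty)$. We obtain
\begin{equation}
f=-\frac{15\,I}{128\sqrt2\,\pi^{3/2}}\,\frac{v^{1/2}\sin^{7/2}\alpha}{D^{7/2}}\,[1+o(1)],\qquad
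I=\int_0^1dy\;{\rm Li}_{7/2}\!\left[\left(\frac{1-y^2}{1+y^2}\right)^2\right].
\label{large}
\end{equation}
The argument of the polylogarithm has integral $2-\pi/2$, so $2-\pi/2<I<\zeta(\frac72)(2-\pi/2)$.

The ratio of this force to Casimir's grows like $\sqrt{vD}$. The reason is that the gapless photon branch is quadratic in the momentum along $\vec v$, so momenta up to $\sqrt{v/D}$ contribute. The factor $\eta_\infty<1$ shows that conversion into the gapped branch remains important at any distance.

\subsubsection{The Sign of the Force}

The first term of Eq.~(\ref{closed}) increases with $D$. For the second,
\begin{equation}
\partial_D\left|1-e^{-(\Sigma+i\sigma)D}\right|^2=2(\Sigma^2+\sigma^2)\,e^{-2\Sigma D}\int_0^De^{\Sigma t}\cos\sigma t\,dt .
\end{equation}
Since $\sigma\le|v_z|$, the force is attractive whenever $|v_z|D\le\pi/2$. In particular, a vector parallel to the plates gives attraction at every distance.

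For $\alpha=0$ we have $\eta=0$ and $\Sigma+i\sigma=2\sqrt{p^2+ivp}$. This is the case solved in Ref.~\cite{FIQ}, with the result
\begin{equation}
f=\frac{v^4}{16\pi^2}\sum_{n=1}^\infty\left[K_0(nvD)-\frac{3K_2(nvD)}{(nvD)^2}\right],
\end{equation}
where $K_0$ and $K_2$ are modified Bessel functions. Every term is positive when $vD$ is large. Choose such a distance $D_1$. By continuity there is an $\alpha_0>0$ such that $f(D_1)>0$ for all $\alpha<\alpha_0$. For any $\alpha>0$, however, Eq.~(\ref{large}) gives $f<0$ at sufficiently large $D$.

For $0<\alpha<\alpha_0$ the force is thus attractive at short distances, repulsive near $D_1$, and attractive again at large distances. The energy has a local minimum at a finite separation beyond $D_1$, where the plates are in stable equilibrium at fixed orientation.

\section{The fermion field}

We consider a massless Dirac field obeying $(i\gamma^\mu\partial_\mu-b_\mu\gamma_5\gamma^\mu)\psi=0$, with $b_0=0$ and $\vec b=(\vec b_t,b_z)$ arbitrary. The two chiralities have the Hamiltonians $\vec\sigma\cdot(-i\vec\nabla+\vec b)$ and $-\vec\sigma\cdot(-i\vec\nabla-\vec b)$, up to an irrelevant sign of $\vec b$. The bag boundary condition is $\psi_L=i\sigma_3\psi_R$ at $z=0$ and $\psi_L=-i\sigma_3\psi_R$ at $z=D$.

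\subsection{Summing the modes}

Take a mode of frequency $\omega=i\xi$ and transverse momentum $(k_x,k_y)$. Define
\begin{equation}
{\bf p}_\pm={\bf p}\pm(0,\vec b_t),\qquad
\Gamma({\bf p})=-\xi\sigma_3+k_x\sigma_2-k_y\sigma_1,\qquad\Gamma_\pm=\Gamma({\bf p}_\pm).
\end{equation}
With $\chi=-i\sigma_3\psi_L$ the field equations are
\begin{equation}
\psi_R'=(\Gamma_+-ib_z)\psi_R,\qquad\chi'=-(\Gamma_--ib_z)\chi .
\end{equation}
The boundary conditions are $\chi(0)=\psi_R(0)$ and $\chi(D)=-\psi_R(D)$. The eigenfrequencies are therefore the zeros of
\begin{align}
W&=\tfrac12\det\left(e^{(\Gamma_+-ib_z)D}+e^{-(\Gamma_--ib_z)D}\right)\nonumber\\
&=\cos2b_zD+\cosh p_+D\,\cosh p_-D+\cos\gamma\,\sinh p_+D\,\sinh p_-D .
\label{W}
\end{align}
Here $\gamma$ is the angle between ${\bf p}_+$ and ${\bf p}_-$, and we used $\{\Gamma({\bf p}),\Gamma({\bf p}')\}=2{\bf p}\cdot{\bf p}'$. The function $W$ is entire in $\omega$. Its zeros include the surface states familiar from Weyl slabs \cite{Bovenzi}.

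The boundary condition couples chiralities whose momenta are shifted in opposite directions. A single shift of the integration variable cannot remove $\vec b_t$ from Eq.~(\ref{W}), contrary to the argument of Ref.~\cite{MCB}. For $\vec b_t=0$ the zeros are $k_z=(n+\frac12)\pi/D\pm b_z$, which also differs from Ref.~\cite{MCB}. This last spectrum is expected, because a chiral rotation turns $b_z$ into a phase in one boundary condition \cite{LR}.

By the argument principle, the zero-point energy $-\frac12\sum|\omega|$ at fixed transverse momentum equals $-\int(d\xi/2\pi)\ln W$. We divide $W$ by its large-$D$ form $\frac12\cos^2(\gamma/2)\,e^{(p_++p_-)D}$, which removes the bulk and single-plate energies. The exact result is
\begin{align}
U_f&=-\int\frac{d^3p}{(2\pi)^3}\ln\Delta_f,\nonumber\\
\Delta_f&=\left|1+e^{-(p_++p_-)D+2ib_zD}\right|^2+\tan^2\frac\gamma2\,\left|e^{-p_+D}+e^{-p_-D+2ib_zD}\right|^2 .
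\label{Uf}
\end{align}

\subsection{Small and large separations}

Let $\vartheta$ be the angle between ${\bf p}$ and $\vec b_t$. Through second order in $b$,
\begin{equation}
p_++p_-\simeq2p+\frac{b_t^2\sin^2\vartheta}{p},\qquad\tan^2\frac\gamma2\simeq\frac{b_t^2\sin^2\vartheta}{p^2},
\end{equation}
and hence
\begin{equation}
\ln\Delta_f\simeq2\ln(1+e^{-2pD})-\frac{2Db_t^2\sin^2\vartheta}{p\,(e^{2pD}+1)}
+\frac{b_t^2\sin^2\vartheta-b_z^2p^2D^2}{p^2\cosh^2pD}.
\end{equation}
The function $\Delta_f$ is even in $\vec b$. For $p>c_1b$ the remainder is $O(b^4/p^4)e^{-pD}$. For $p<c_1b$ and small $bD$ we have $0\le\ln\Delta_f\le\ln[4/\cos^2(\gamma/2)]$, which is integrable. Both regions give errors $O(b^3)$. The radial integrals are
\begin{equation}
\int_0^\infty\!\frac{y\,dy}{e^{2y}+1}=\frac{\pi^2}{48},\qquad
\int_0^\infty\!\frac{dy}{\cosh^2y}=1,\qquad
\int_0^\infty\!\frac{y^2dy}{\cosh^2y}=\frac{\pi^2}{12},
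\end{equation}
and we find
\begin{equation}
U_f=-\frac{7\pi^2}{2880D^3}+\frac{b_z^2}{24D}-\left(\frac1{3\pi^2}-\frac1{72}\right)\frac{b_t^2}{D}+O(b^3).
\label{fsmall}
\end{equation}
The first term is the usual bag result \cite{Johnson}. A normal component weakens the attraction and a parallel one strengthens it.

Now let $D\to\infty$ with $b_t\ne0$. Since $p_++p_-\ge2\max(b_t,p)$, the first term of $\Delta_f$ equals one up to an exponentially small integrable error. The two half spaces $p_-<p_+$ and $p_+<p_-$ contribute equally. In the first we put ${\bf p}_-={\bf y}/D$, and let $\gamma_0$ be the angle between ${\bf y}$ and $\vec b_t$. Then
\begin{equation}
\Delta_f\to1+e^{-2y}\tan^2(\gamma_0/2).
\end{equation}
Because $\gamma\le\gamma_0$, the second term of $\Delta_f$ is at most $4e^{-2y}\tan^2(\gamma_0/2)$, and dominated convergence applies. The variable $t=\sin^2(\gamma_0/2)$ is uniformly distributed over the sphere, and
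\begin{equation}
\int_0^1dt\,\ln\left(1+\frac{t\,e^{-2y}}{1-t}\right)=\frac{2y}{e^{2y}-1}.
\end{equation}
Therefore
\begin{equation}
\lim_{D\to\infty}D^3U_f=-\frac1{\pi^2}\int_0^\infty\frac{2y^3\,dy}{e^{2y}-1}=-\frac{\pi^2}{120}.
\label{flarge}
\end{equation}
This is $24/7$ times the Lorentz-invariant value, for every $\vec b$ that is not exactly normal to the plates.

\section{Summary and Conclusion}

We have reduced the Casimir problem of the minimal SME photon to a $2\times2$ determinant that includes polarization mixing. Its expansion gives the energy through second order in all nineteen CPT-even coefficients and the spatial CPT-odd vector. Only the combination $2\kt_{e-}^{zz}-\kt_{\rm tr}$ enters at first order.

For the CPT-odd vector the determinant has a closed form at every orientation. The normal orientation, for which the force was already known exactly, turns out to be exceptional. Any tilt replaces its exponentially small repulsive tail by an attractive $D^{-7/2}$ tail, and a small tilt creates a stable separation. For the fermion, a parallel axial component changes the energy at second order and multiplies it by $24/7$ at large distance.

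The results assume ideal plates, zero temperature and massless fermions. They extend to background vectors whose time component can be removed by a boost along the plates, provided the energy is positive in the boosted frame. We have not treated other time components, nor determined the sign of $\Lambda$ when $\kappa_{DB}$ is large.

Existing bounds \cite{tables} put the vacuum corrections far below the precision of Casimir measurements, so we claim no new constraint. The regimes $vD\gtrsim1$ and $bD\gtrsim1$ are of interest for material analogues, where dispersion and absorption would also have to be included.

\end{document}
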